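\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Spec}{\mathsf{Spec}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\Coalg}{\mathsf{Coalg}}
\newcommand{\Fix}{\mathsf{Fix}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\Id}{\mathsf{Id}}
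\newcommand{\ev}{\mathsf{ev}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\inc}{\mathsf{in}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sip}{\Sigma^\infty_+}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{The Smash Product of Spectra in Homotopy Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph*{Abstract:}
Spectra are easy to define in Homotopy Type Theory, but their smash product has been missing. We construct it from univalence and pushouts alone. It makes spectra closed symmetric monoidal, with all higher coherences, and it is essentially the only such structure whose unit is the sphere spectrum. We then construct the smash product of a family of spectra indexed by an arbitrary finite type. This is a single term, uniform in the number of factors, and its universal property yields the general associativity law together with its coherences. Finally, we show that a family of maps between smash products of spectra is determined by its value at the sphere spectrum as soon as its naturality squares commute, with no coherence assumed of these squares. Our proofs take place in the $\infty$-category presented by the syntax of the type theory, and what they produce are closed terms.

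\tableofcontents

\section{Introduction}

\citet{Lju24} proved in Homotopy Type Theory (HoTT) that the smash product of pointed types is 1-coherent symmetric monoidal, closing a gap left in the thesis of \citet{Bru16}. In algebraic topology, this result is a first step towards a more important one: the smash product of \emph{spectra}, on which ring spectra, duality and power operations depend. To our knowledge, this product has not been constructed in plain HoTT. It is awkward already in the classical setting. Smashing two sequences of spaces involves shuffling suspension coordinates \citep[Part III]{Ada74}, and the modern models control these shuffles by strict group actions, which HoTT cannot express directly.

Earlier work has gone around the problem. The smash product of a pointed \emph{type} with a prespectrum is used for homology by \citet[Section 5.5]{vD18} and \citet{CS23}. \citet{RFL21} extend the type theory in order to treat spectra synthetically, and \citet{Ril22} adds their tensor product as a new type former. The recent construction of the Adams spectral sequence by \citet{Kry26} works with spaces in a stable range and avoids smash pairings because of the homotopies they require. Uniform treatments of higher coherence are available if one adds parametricity \citep{CH20,Abe26}. Without such additions, products indexed by an \emph{unordered} finite type are delicate even for two elements, as the work of \citet{LW25} on Steenrod squares shows.

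We prove three results, none of which uses choice, Whitehead's principle or any other additional axiom.
\begin{enumerate}
\item Spectra carry a closed symmetric monoidal structure with unit the sphere spectrum $\Sph$. It is coherent in all dimensions and essentially unique, and $\Sigma^\infty$ is symmetric monoidal (Theorem~\ref{thm:main}). In particular, the pentagon and hexagon identities for spectra are theorems of HoTT (Corollary~\ref{cor:wild}).
\item There is a closed term which assigns a smash product $\bigotimes_I X$ to every finite type $I$ and every family of spectra $X$ over $I$. It is the unique multilinear operation preserving $\Sph$, and it satisfies the Fubini law coherently (Theorem~\ref{thm:unordered} and Corollary~\ref{cor:fubini}). Here the cardinality of $I$ is a variable of the type theory, so this does not follow from the first result.
\item A family of maps $E\otimes X\to E'\otimes X$ whose naturality squares commute is determined by its value at $X=\Sph$ (Theorem~\ref{thm:rigid}). This is a stable counterpart of Ljungstr\"om's heuristic for comparing maps out of smash products.
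\end{enumerate}

The first proof follows the strategy of \citet[Sections 1.4.4 and 4.8.2]{HA}, who derives the smash product from a universal property of spectra. His theorem does not apply to the syntax. The syntactic $\infty$-category is not presentable, and its stabilisation consists of sequences indexed by numerals, whereas a spectrum in HoTT is indexed by the type $\N$, which may have non-standard elements \citep{Ras25}. We replace presentability by recursion in the type theory. The second proof rests on the observation that the dualising spectrum \citep{Kle01} of the torus $I\to S^1$ is a sphere which can be defined without ordering $I$. It also uses the relation $\eta^4=0$. The third proof recovers naturality from invariance under automorphisms, an idea suggested by the comparison of stable $K$-theory with topological Hochschild homology \citep{DM94}.

Section~\ref{sec:background} sets up the passage between terms and $\infty$-categories. In Section~\ref{sec:stability} we construct colimits of spectra and prove stability. The three results are proved in Sections~\ref{sec:monoidal}, \ref{sec:unordered} and~\ref{sec:heuristic}.

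Unlike Ljungstr\"om's proofs, ours are carried out in a classical metatheory, where they establish the existence of terms of HoTT. They have not been checked in a proof assistant.

\section{Background}\label{sec:background}

By HoTT we mean intensional Martin-L\"of type theory with $0$, $1$, $\N$, $\Sigma$-, $\Pi$- and identity types, pushouts, and a cumulative hierarchy of univalent universes closed under these \citep{HoTT13}. Truncations are definable from this \citep{Rij17}. We fix a universe $\mathcal U$ and call its types \emph{small}.

\subsection{Spectra}

\begin{definition}
A prespectrum is a family $X:\N\to\mathcal U_\star$ with pointed maps $e_n:X_n\to_\star\Omega X_{n+1}$. It is a spectrum if every $e_n$ is an equivalence. We write $\Spec$ for the type of spectra. An element of $\hom(X,Y)$ consists of maps $f_n:X_n\to_\star Y_n$ and pointed homotopies $e_n\circ f_n=\Omega f_{n+1}\circ e_n$.
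\end{definition}

We need two theorems of HoTT. The second is the case of loop types of a lemma stated in \citep[Section 4]{Lju24}.

\begin{lemma}[\citealp{SvDR20}]\label{lem:compact}
For a sequence of pointed types $A^0\to_\star A^1\to_\star\cdots$, the canonical map $\colim_k\Omega A^k\to\Omega\colim_k A^k$ is an equivalence.
\end{lemma}

\begin{lemma}[Cavallo]\label{lem:cavallo}
An equality between the underlying functions of $f,g:A\to_\star\Omega B$ yields an equality of pointed functions $f=g$.
\end{lemma}

\subsection{The syntactic $\infty$-category}

Let $\C$ be the $\infty$-category obtained from the category of contexts by inverting the homotopy equivalences. Let $\U(\Gamma)\subseteq\C_{/\Gamma}$ be the full subcategory of objects equivalent to small types in context $\Gamma$. The following dictionary is due to \citet{Kap17}, \citet[Sections 7.5--7.6]{Cis19} and \citet{AP25}; see \citep[Section 2]{Pet26} for a summary.

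\begin{theorem}\label{thm:dictionary}
\begin{enumerate}
\item[(a)] $\C$ is locally cartesian closed and has finite colimits, and $\C_{/\Gamma}$ is presented by the contexts extending $\Gamma$. Substitution computes pullback, $\Sigma$ and $\Pi$ compute its adjoints, identity types compute diagonals, and pushout types compute pushouts.
\item[(b)] Homotopy classes of sections of $\Gamma.A\to\Gamma$ in $\C$ correspond to terms $\Gamma\vdash a:A$ up to propositional equality.
\item[(c)] The space of maps $\Gamma\to\mathcal U$ is naturally equivalent to the core $\U(\Gamma)^\simeq$.
\end{enumerate}
\end{theorem}

\subsection{Indexed categories}

An \emph{indexed category} is a functor $\D:\C^\op\to\mathrm{Cat}_\infty$. We think of $\D(\Gamma)$ as the objects of $\D$ in context $\Gamma$. Functors and natural transformations between indexed categories are always indexed, i.e.\ coherently compatible with substitution. Indexed categories are the categories internal to the $\infty$-topos of presheaves on $\C$. They therefore have opposites, functor categories $[\D,\E]$ and presheaf-valued $\hom$ functors, and they satisfy the Yoneda lemma \citep{Mar21}. We write $\Nat$ for $\hom$ in a functor category. For a type $A$, we put $\D^A(\Gamma):=\D(\Gamma.A)$.

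Everything below is relative to an ambient context, and `for all $X$' means for all $X$ in all extensions of that context. In particular, a family indexed by $n:\N$ is a single object in a context containing the variable $n$. It is never an external sequence.

A functor $F:\D\to\E$ is a \emph{left adjoint} if $\hom(F-,Y)$ is representable for all $Y$. Right adjoints are defined dually. We write $[\D,\E]^L$ and $[\E,\D]^R$ for the corresponding full subcategories. By the Yoneda lemma, $[\E,\D]^R$ and $([\D,\E]^L)^\op$ are both the category of presheaf-valued functors on $\D^\op\times\E$ which are representable in each variable. Hence passing to adjoints is an equivalence between them.

\begin{definition}
An indexed category $\D$ is \emph{internal} if the presheaves $\D^\simeq$ and $(\D^{\Delta^1})^\simeq$ are representable, so that $\D$ has a type of objects and a type of morphisms. It is \emph{admissible} if, in addition,
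\begin{itemize}
\item its $\hom$ functor takes values in $\U$,
\item each $\D(\Gamma)$ has finite limits and colimits, and substitution preserves them,
\item for every small type $A$, the diagonal $\D\to\D^A$ has a left adjoint $\bigoplus_A$ and a right adjoint $\prod_A$.
\end{itemize}
\end{definition}

Internal categories are closed under finite limits, $(-)^{\Delta^1}$ and $(-)^A$, and admissibility is self-dual. By Theorem~\ref{thm:dictionary}, $\U$ is admissible, and hence so are the category $\U_\star$ of pointed types and its power $\U_\star^\N$.

We will often use the following observation. For a \emph{given} functor between internal categories, or a \emph{given} natural transformation between such functors, being an equivalence is expressed by a proposition of the type theory. It may therefore be proved by induction on $\N$ or by eliminating a truncation. We never quantify over functors inside the type theory.

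\begin{lemma}[Recursion]\label{lem:rec}
Let $\D$ be internal and let $\varphi:\D\to\D$. Let $\Rec(\varphi)$ be the category of families $X\in\D^\N$ equipped with equivalences $X^{n+1}\simeq\varphi X^n$. Then $\ev_0:\Rec(\varphi)\to\D$ is an equivalence. If $\varphi$ is an equivalence, then so is $\ev_n$ for $n:\N$.
\end{lemma}
\begin{proof}
Equivalences are detected by $((-)^{\Delta^k})^\simeq$ for $k=0,1$, and these operations commute with limits and with $(-)^\N$. So we may replace $\D$ by a type $A$. The claim is then that evaluation at $0$ is an equivalence from $\sum_{x:\N\to A}\prod_n(x_{n+1}=\varphi(x_n))$ to $A$, which is the universal property of $\N$. The last statement follows by induction from $\ev_{n+1}\simeq\varphi\circ\ev_n$.
\end{proof}

Let $s$ be the successor function. A \emph{sequence} in an admissible category $\D$ is an object $X\in\D^\N$ with a map $X\to s^*X$. Its colimit is the coequaliser of the identity and the induced endomorphism of $\bigoplus_nX^n$. Thus $\hom(\colim X,Y)$ is the limit of the tower of types $\hom(X^n,Y)$. From the corresponding facts about towers of types, we get that the colimit of a sequence of equivalences is its first term, and that the \emph{shift map} of sequences $X\to s^*X$ induces an equivalence on colimits.

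\section{Stability}\label{sec:stability}

Let us first construct colimits of spectra. It will be useful to do this in a form which also applies to sequences.

For $\Phi:\D\to\D$, let $\Coalg(\Phi)$ be the category of pairs $(X,e:X\to\Phi X)$, i.e.\ the pullback of $\D^{\Delta^1}\to\D\times\D$ along $(\Id,\Phi)$. Let $\Fix(\Phi)$ be the full subcategory where $e$ is an equivalence. Both are internal if $\D$ is. The type of maps $(X,e)\to(Y,e')$ is the equaliser of
\begin{equation}\label{eq:hom}
\hom(X,Y)\rightrightarrows\hom(X,\Phi Y),\qquad f\mapsto e'\circ f,\qquad f\mapsto\Phi f\circ e.
\end{equation}
This formula shows that, for admissible $\D$, the category $\Coalg(\Phi)$ has finite colimits and small sums, computed in $\D$.

We lift $\Phi$ to $\Coalg(\Phi)$ by $(X,e)\mapsto(\Phi X,\Phi e)$. The map $e$, with the constant homotopy $\Phi e\circ e=\Phi e\circ e$, defines a natural transformation $\nu_X:X\to\Phi X$ of coalgebras. Since $\Phi$ preserves constant homotopies, $\Phi\nu_X=\nu_{\Phi X}$. The next lemma is a version of the construction of \citet{Kel80} for well-pointed endofunctors.

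\begin{lemma}\label{lem:reflect}
Let $\D$ be admissible and let $\Phi$ preserve sequential colimits. Then the inclusion $\Fix(\Phi)\subseteq\Coalg(\Phi)$ has a left adjoint, given by $LX=\colim_k\Phi^kX$ along the maps $\nu$.
\end{lemma}
\begin{proof}
The family $X^k:=\Phi^kX$ exists by Lemma~\ref{lem:rec}. The structure map of $LX$ is the composite
\[\colim_kX^k\to\colim_k\Phi X^k\to\Phi\colim_kX^k\]
in $\D$. The first map is induced by the shift map of the sequence, and the second is an equivalence by assumption. So $LX\in\Fix(\Phi)$.

Now let $Y\in\Fix(\Phi)$, so that $\nu_Y$ is invertible. Precomposition with $\nu_X$ is an equivalence $\hom(\Phi X,Y)\to\hom(X,Y)$, with inverse $f\mapsto\nu_Y^{-1}\circ\Phi f$. Indeed, naturality of $\nu$ gives
\[\nu_Y^{-1}\circ\Phi f\circ\nu_X=f,\qquad \nu_Y^{-1}\circ\Phi(g\circ\nu_X)=\nu_Y^{-1}\circ\Phi g\circ\nu_{\Phi X}=g.\]
Hence $\hom(LX,Y)$ is the limit of a tower of equivalences, and so it is equivalent to $\hom(X,Y)$.
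\end{proof}

For an indexed category $\D$ with finite limits, let $\D_\star$ be its category of pointed objects. We define $\Sp(\D):=\Fix(\Omega s^*)$, where $\Omega s^*$ acts on $\D_\star^\N$, and we put $\Sp:=\Sp(\U)$. Unfolding the limits by Theorem~\ref{thm:dictionary}, the type of objects of $\Sp$ is $\Spec$, its morphisms are the maps of spectra, and they compose by pasting squares, as usual.

\begin{proposition}\label{prop:stable}
The category $\Sp$ is admissible, and each $\Sp(\Gamma)$ is stable.
\end{proposition}
\begin{proof}
Let $\Phi=\Omega s^*$. It preserves finite limits and small products, so $\Sp$ has these levelwise, and it has a zero object. By Lemma~\ref{lem:compact}, $\Phi$ preserves sequential colimits. So colimits and sums of spectra are obtained by applying $L$ to those of prespectra.

For stability, it suffices that the loop functor of $\Sp$ is an equivalence \citep[Corollary 1.4.2.27]{HA}. Consider the endofunctors $\Omega'(X,e):=(\Omega X,\Omega e)$ and $(X,e)\mapsto(s^*X,s^*e)$ of $\Sp$. Both of their composites are $\Phi$, which is equivalent to the identity by $\nu$. Hence $\Omega'$ is an equivalence. The loop functor differs from $\Omega'$ in that its structure maps are followed by the interchange of the two coordinates of $\Omega\Omega X_{n+1}$. The transposition of $S^1\wedge S^1$ is pointed homotopic to a reflection, so this interchange is naturally homotopic to reversal of the outer loop. The loop functor is therefore $\Omega'$ followed by the autoequivalence of $\Sp$ which reverses the loops in all structure maps.
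\end{proof}

For $n:\N$, consider the prespectrum whose $m$-th level is $S^{m-n}$ for $m\geq n$ and $1$ otherwise. By recursion on $m$, a map from it to $Y$ is the same as a point of $Y_n$. Applying $L$, we obtain a spectrum $\Sph^{-n}$ with a natural equivalence
\[\hom(\Sph^{-n},Y)\simeq Y_n.\]
We write $\Sph:=\Sph^0$. By the Yoneda lemma, the structure maps $e_n$ are induced by an equivalence $\hat u_n:\Sigma\Sph^{-n-1}\simeq\Sph^{-n}$. If $u_n:S^1\to_\star\hom(\Sph^{-n-1},\Sph^{-n})$ is the corresponding loop, then $e_n(y)$ is the loop $t\mapsto y\circ u_n(t)$.

\section{The symmetric monoidal structure}\label{sec:monoidal}

We treat types, pointed types and spectra together. Put
\[(\K_0,1_0):=(\U,1),\qquad(\K_1,1_1):=(\U_\star,S^0),\qquad(\K_2,1_2):=(\Sp,\Sph).\]
Say that every admissible category \emph{has level $0$}, that it has level $1$ if it is pointed, and that it has level $2$ if it is stable. These conditions are self-dual, and $\K_j$ has level $i$ for all $i\leq j$.

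\subsection{The universal property}

\begin{lemma}\label{lem:criterion}
Let $\D$ be admissible. A functor $G$ from $\D$ to $\U$ or $\U_\star$ is a right adjoint if and only if its underlying functor to $\U$ is corepresentable. A functor $G:\D\to\Sp$ is a right adjoint if and only if $G_n:\D\to\U$ is corepresentable for $n:\N$.
\end{lemma}
\begin{proof}
The functors in question are $\hom(1_i,G-)$ and $\hom(\Sph^{-n},G-)$, so the conditions are necessary. Conversely, corepresentable functors are closed under small products and finite limits, since $\D$ has small sums and finite colimits. For a type $A$, the functor $(A\to G-)$ is a small product of copies of $G$. For a pointed type $A$, the functor $(A\to_\star G-)$ is the fibre of a map $(A\to G-)\to G$. For a spectrum $Y$, formula~\eqref{eq:hom} presents $\hom(Y,G-)$ as an equaliser of two maps
\[\prod_{n:\N}(Y_n\to_\star G_n-)\rightrightarrows\prod_{n:\N}(Y_n\to_\star\Omega G_{n+1}-).\]
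All of these are therefore corepresentable.
\end{proof}

\begin{theorem}\label{thm:universal}
Let $\D$ have level $i$. Evaluation at $1_i$ is an equivalence $[\K_i,\D]^L\to\D$. If $E\odot-$ denotes the left adjoint corresponding to $E\in\D$, then $-\odot Y:\D\to\D$ is also a left adjoint, for every $Y\in\K_i$.
\end{theorem}
\begin{proof}
The operation $[\D,-]$ preserves limits, $(-)^{\Delta^1}$ and $(-)^\N$, and finite limits of functors are pointwise. Hence
\begin{equation}\label{eq:functors}
[\D,\U_\star]\simeq[\D,\U]_\star,\qquad[\D,\Sp]\simeq\Sp([\D,\U]).
\end{equation}
The Yoneda embedding $\D^\op\to[\D,\U]$ is fully faithful and preserves finite limits. Lemma~\ref{lem:criterion} thus identifies $[\D,\K_i]^R$ with
\[\D^\op,\qquad(\D^\op)_\star,\qquad\Sp(\D^\op)\]
for $i=0,1,2$ respectively. In each case, the forgetful functor to $\D^\op$ is an equivalence. For $i=1$, this holds because $\D$ is pointed. For $i=2$, the loop functor of $\D^\op$ is invertible, so $\Sp(\D^\op)\simeq\Rec(\Omega^{-1})$ and Lemma~\ref{lem:rec} applies. If $F\dashv G$, the forgetful functor sends $G$ to the object corepresenting $\hom(1_i,G-)$, which is $F(1_i)$. This proves the first claim.

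For the second, fix $Z\in\D$ and let $H(E)$ be the value at $Z$ of the right adjoint of $E\odot-$. This is a functor $H:\D^\op\to\K_i$ with $\hom(E\odot Y,Z)\simeq\hom(Y,H(E))$. We must show that $H$ is a right adjoint, and we apply Lemma~\ref{lem:criterion} to $\D^\op$. For $i\leq1$, the underlying functor of $H$ is $\hom(-,Z)$. For $i=2$, we have $H_n(E)\simeq\hom(E\odot\Sph^{-n},Z)$. The functor $-\odot\Sph^{-n}$ is the opposite of $\ev_n\circ\ev_0^{-1}$, which is an equivalence by Lemma~\ref{lem:rec}. Hence $H_n$ is representable.
\end{proof}

Let us call a functor of several variables \emph{multilinear} if it is a left adjoint in each variable separately.

\begin{proposition}\label{prop:multi}
Let $k\geq0$ be a numeral and let $i_1,\dots,i_k\leq j$. Evaluation at $(1_{i_1},\dots,1_{i_k})$ is an equivalence from the category of multilinear functors $\K_{i_1}\times\dots\times\K_{i_k}\to\K_j$ to $\K_j$.
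\end{proposition}
\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. By currying and Theorem~\ref{thm:universal}, the assignment $F\mapsto F':=F(-,1_{i_k})$ is an equivalence from functors which are left adjoints in the last variable to arbitrary functors of the first $k-1$ variables. Its inverse is given by $F(X,Y)\simeq F'(X)\odot Y$. If $F$ is multilinear, so is $F'$. The converse holds because $-\odot Y$ is a left adjoint. Now apply the induction hypothesis to $F'$.
\end{proof}

\subsection{Coherence}

A \emph{symmetric monoidal structure} on an indexed category is a commutative algebra structure for the cartesian product of indexed categories. Equivalently, it is a lift of $\C^\op\to\mathrm{Cat}_\infty$ to symmetric monoidal $\infty$-categories. It is \emph{closed} if its tensor product is multilinear.

\begin{theorem}\label{thm:main}
For $i=0,1,2$, the space of closed symmetric monoidal structures on $\K_i$ with unit $1_i$ is contractible. In particular, $\Sp$ is closed symmetric monoidal with unit $\Sph$ in an essentially unique way. The functors
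\[\U\xrightarrow{(-)_+}\U_\star\xrightarrow{\Sigma^\infty}\Sp,\]
left adjoint to the forgetful functor and to $\ev_0$, are symmetric monoidal.
\end{theorem}
\begin{proof}
Consider indexed categories with a chosen object in the empty context, under the cartesian product. We define an $\infty$-operad $\mathcal O$ with colours $0,1,2$ as a suboperad of the endomorphism operad of the three objects $(\K_i,1_i)$. If $i_1,\dots,i_k\leq j$, its operations $(i_1,\dots,i_k)\to j$ are the multilinear functors $F$ equipped with an equivalence $F(1_{i_1},\dots,1_{i_k})\simeq1_j$. Otherwise there are none. These operations form unions of components, and they are closed under permutation and composition, so $\mathcal O$ is indeed a suboperad.

By Proposition~\ref{prop:multi}, every non-empty space of operations of $\mathcal O$ is contractible. Hence $\mathcal O$ is the cocartesian operad of the poset $0<1<2$. An algebra over this operad is a diagram of commutative algebras of shape $0<1<2$ \citep[Theorem 2.4.3.18]{HA}. The tautological algebra thus gives the three structures and two symmetric monoidal functors. The latter are left adjoints preserving the units, so they are $(-)_+$ and $\Sigma^\infty$ by Theorem~\ref{thm:universal}.

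A closed structure on $(\K_i,1_i)$ is a map from the commutative operad to the full suboperad of $\mathcal O$ on the colour $i$. That suboperad is terminal, so the space of such maps is contractible.
\end{proof}

By uniqueness, the structure on $\U$ is the cartesian one. The product on $\U_\star$ is left adjoint to the pointed function type, so it is the smash product $\wedge$. In these two cases existence is a standard consequence of local cartesian closure; the new case is that of spectra.

We write $\otimes$ for the product on $\Sp$, and $\mathsf F(X,-)$ for the right adjoint of $X\otimes-$. We also write $\Sip A:=\Sigma^\infty(A_+)$ and $A\wedge Z:=\Sigma^\infty A\otimes Z$, so that
\[\hom(A\wedge Z,Z')\simeq(A\to_\star\hom(Z,Z')).\]
Theorem~\ref{thm:universal} now says that \emph{every left adjoint $\Sp\to\Sp$ is of the form $E\otimes-$, and natural transformations between such functors are determined by their component at $\Sph$}.

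\subsection{Back to type theory}

The product has the description one would expect.

\begin{proposition}\label{prop:formula}
There is a natural equivalence $Y\simeq\colim_nY_n\wedge\Sph^{-n}$, where the transition maps are given by $\hat u_n^{-1}$ and the adjoints $\Sigma Y_n\to_\star Y_{n+1}$ of the structure maps. Consequently,
\[X\otimes Y\simeq\colim_nY_n\wedge\Sigma^{-n}X,\qquad\mathsf F(X,Z)_n\simeq\hom(\Sigma^{-n}X,Z).\]
\end{proposition}
\begin{proof}
Mapping the colimit into a spectrum $Z$ gives the limit of the types $Y_n\to_\star Z_n$ along $f\mapsto e_n^{-1}\circ\Omega f\circ e_n$. By~\eqref{eq:hom}, this is $\hom(Y,Z)$. The remaining formulas follow since $X\otimes-$ is a left adjoint and $X\otimes\Sph^{-n}\simeq\Sigma^{-n}X$, by Lemma~\ref{lem:rec}.
\end{proof}

\begin{corollary}\label{cor:wild}
HoTT proves that $\Spec$ is a 1-coherent symmetric monoidal wild category in the sense of \citet{Lju24}, with unit $\Sph$, and with natural equivalences $\hom(X\otimes Y,Z)\simeq\hom(Y,\mathsf F(X,Z))$.
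\end{corollary}
\begin{proof}
In the context $X,Y:\Spec$, choose a term of type $\Spec$ and an equivalence from it to the object $X\otimes Y$. By substitution, we obtain such an equivalence for every pair of spectra in every context, compatibly with further substitution. Transport the structure along these equivalences, and treat $\mathsf F$ in the same way. The action on maps, the associator, the unitors, the symmetry and the adjunction are now, in every context, substitution instances of those in the contexts listing their arguments. There they are given by terms, by Theorem~\ref{thm:dictionary}(b). Each axiom is an equation in the homotopy category of $\Sp(\Gamma)$ or $\U(\Gamma)$, where $\Gamma$ lists the spectra and maps involved. It is therefore witnessed by a term as well.
\end{proof}

Nothing here is special to dimension one. Since $\Sp$ is internal, Theorem~\ref{thm:main} amounts to a functor $\mathrm{Fin}_*\times\Delta^\op\to\C$ satisfying the Segal conditions and sending $(\langle1\rangle,[0])$ to $\Spec$. This is a fully coherent diagram of closed types. By Theorem~\ref{thm:dictionary}(b), applied to iterated identity types, its coherences in every dimension are witnessed by closed terms.

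\section{Unordered smash products}\label{sec:unordered}

Theorem~\ref{thm:main} provides a $k$-fold product for each numeral $k$. We now let the arity vary inside the type theory. A small type $I$ is \emph{finite} if there merely exist $k:\N$ and an equivalence $I\simeq\Fin\,k$. Such a type has decidable equality, so each $i:I$ gives a decomposition $I\simeq(I\setminus i)+1$. We call $G:\Sp^I\to\Sp$ \emph{multilinear} if $G(X,-)$ is a left adjoint for all $i:I$ and $X\in\Sp^{I\setminus i}$. Constant families in $\Sp^I$ are denoted by their values.

The induction in Proposition~\ref{prop:multi} is not available here, since there is no type of functors. We instead write down a multilinear functor by a formula which does not involve an ordering of $I$.

\subsection{The top cell of a torus}

Let $(B,\pt)$ be the Eilenberg--MacLane type $K(\mathbb Z,2)$, which is connected and has loop type $S^1$ \citep{LF14}. Put $T^I:=(I\to S^1)$.

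\begin{definition}
For a finite type $I$, let
\[\DD_I:=\prod_{y:I\to B}\Sip\Big(\prod_{i:I}(\pt=y_i)\Big),\]
and let $\tau_I:\DD_I\to\Sip T^I$ be the projection to the factor $y=\lambda i.\,\pt$. We write $\DD$ and $\tau$ when $I=1$.
\end{definition}

Let $\varepsilon:S^1_+\to_\star S^0$ and $q:S^1_+\to_\star S^1$ be the two canonical maps. We use the same names for the maps $\Sip S^1\to\Sph$ and $\Sip S^1\to\Sigma\Sph$ they induce.

\begin{lemma}\label{lem:topcell}
\begin{enumerate}
\item[(a)] The map $q\tau:\DD\to\Sigma\Sph$ is an equivalence.
\item[(b)] The fourth tensor power of $\varepsilon\tau:\DD\to\Sph$ is zero.
\item[(c)] There is an equivalence $\DD_{J+1}\simeq\DD_J\otimes\DD$ identifying $\tau_{J+1}$ with $\tau_J\otimes\tau$. The functor $-\otimes\DD_I$ is an equivalence for every finite $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R:=\Sip S^1$, with the multiplication $\mu$ induced by composition of loops in $B$. The maps $\varepsilon$ and $q$ split $R$ as $\Sph\oplus\Sigma\Sph$. Call the inclusions of the summands $\iota$ and $x$; the first is the unit of $\mu$. The pairing $\beta:=q\mu:R\otimes R\to\Sigma\Sph$ satisfies
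\[\beta(\iota\otimes\iota)=0,\qquad\beta(\iota\otimes x)=\beta(x\otimes\iota)=1.\]
Its adjoint $R\to\mathsf F(R,\Sigma\Sph)$ is therefore an equivalence, whatever $h:=\beta(x\otimes x)$ is.

For $y:B$, composition of paths followed by $q$ defines a map
\[\Sip(\pt=y)\to\prod_{p:y=\pt}\Sigma\Sph.\]
At $y=\pt$ it is the adjoint of $\beta$. Since $B$ is connected, it is an equivalence for all $y$. The type $y=\pt$ is merely a circle, and a product over the circle is a finite limit, so products over $y=\pt$ commute with the exact functor $E\otimes-$. For every spectrum $E$, we get
\begin{equation}\label{eq:coinduced}
\prod_{y:B}E\otimes\Sip(\pt=y)\;\simeq\;\prod_{y:B}\prod_{p:y=\pt}E\otimes\Sigma\Sph\;\simeq\;E\otimes\Sigma\Sph.
\end{equation}
The last step is evaluation at the centre $(\pt,\mathsf{refl})$ of a contractible type. Thus the composite is the projection to $y=\pt$ followed by $1\otimes q$. Taking $E=\Sph$ proves (a).

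It follows that the canonical map from $E\otimes\DD$ to the left-hand side of~\eqref{eq:coinduced} is an equivalence, as its composite with~\eqref{eq:coinduced} is $1\otimes q\tau$. Write $E_z:=\Sip\prod_{j:J}(\pt=z_j)$ for $z:J\to B$. Then
\[\DD_{J+1}\simeq\prod_z\prod_yE_z\otimes\Sip(\pt=y)\simeq\prod_z(E_z\otimes\DD)\simeq\DD_J\otimes\DD,\]
where the last step holds because $-\otimes\DD$ is an equivalence by (a). These equivalences commute with the projections. The remaining claim in (c) is a proposition, so we may assume $I=\Fin\,k$ and use induction on $k$, starting from $\DD_0\simeq\Sph$.

For (b), identify $\DD$ with $\Sigma\Sph$ by (a), so that $\tau=x+\iota\lambda$ with $\lambda=\varepsilon\tau$. By~\eqref{eq:coinduced}, the composite of $\tau$ with $R\simeq\prod_{p:S^1}\Sigma\Sph$ is the inclusion of constant families. In other words, $\beta(\tau\otimes1)=1\otimes\varepsilon$. Precomposing with $1\otimes x$ gives $h+\lambda\otimes1=0$.

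Finally, the classical finite spectra admit an exact symmetric monoidal functor to the stable category $\Sp(\Gamma)$. It extends the finite-colimit-preserving functor from finite spaces to $\U(\Gamma)$ which sends the point to $1$. The maps $\varepsilon$, $q$, $\iota$ and $x$ are images of their classical namesakes. So is $\mu$, because a map $S^1\times S^1\to S^1$ is determined by its restriction to the wedge, the target being a $1$-type. Hence $h$, and with it $\lambda$, is the image of an element of the first classical stable stem. The fourth power of this element vanishes, since the fourth stem is zero \citep{Tod62}.
\end{proof}

In fact $\varepsilon\tau$ is the Hopf map $\eta$, so it is its nilpotence, and not its vanishing, that we will have to rely on.

\subsection{The construction}

By Lemmas~\ref{lem:rec} and~\ref{lem:topcell}(c), there is an essentially unique family of spectra $C_I^n$ with $C_I^0\simeq\Sph$ and equivalences $C_I^n\simeq C_I^{n+1}\otimes\DD_I$. For $X\in\Sp^I$, put
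\[X(n):=\prod_{i:I}(X_i)_n\simeq\hom(\Sph^{-n},X).\]
The structure maps of the $X_i$ give a natural map $T^I\times X(n)\to X(n+1)$, sending $(t,x)$ to the family $e_n(x_i)(t_i)$. This is precomposition with $u_n^I(t):=(u_n(t_i))_{i:I}$.

\begin{definition}\label{def:unordered}
Let $P_I^n(X):=C_I^n\otimes\Sip X(n)$, with transition maps
\[P_I^n(X)\simeq C_I^{n+1}\otimes\DD_I\otimes\Sip X(n)\xrightarrow{1\otimes\tau_I\otimes1}C_I^{n+1}\otimes\Sip\big(T^I\times X(n)\big)\to P_I^{n+1}(X).\]
We define $\bigotimes_IX:=\colim_nP_I^n(X)$. The identity of the constant family $\Sph$ gives a unit map $\Sph\to P_I^0(\Sph)\to\bigotimes_I\Sph$.
\end{definition}

The construction takes place in the context of a variable finite type $I$. It therefore gives a closed term, and by univalence it respects equivalences of finite types.

\begin{lemma}\label{lem:diagonal}
For sequences of spectra $X$ and $Y$, the canonical map $\colim_n(X^n\otimes Y^n)\to(\colim X)\otimes(\colim Y)$ is an equivalence.
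\end{lemma}
\begin{proof}
Sequences are the coalgebras for $s^*$ on $\Sp^\N$, and $\nu$ is the shift map. The fixed points are the constant sequences, by Lemma~\ref{lem:rec}. So the reflection $LY$ of Lemma~\ref{lem:reflect} is the constant sequence at $\colim Y$. Consider the maps of sequences
\[X\otimes Y\xrightarrow{1\otimes\nu}X\otimes s^*Y\xrightarrow{\nu\otimes1}s^*X\otimes s^*Y\xrightarrow{1\otimes\nu}s^*X\otimes s^*s^*Y.\]
Any two consecutive maps compose to a shift map. By two-out-of-six, all three induce equivalences on colimits. Thus the functor $Y\mapsto\colim(X\otimes Y)$ inverts $\nu_Y$ for every $Y$. It preserves sequential colimits, so it inverts $Y\to LY$. Its value at $LY$ is $(\colim X)\otimes(\colim Y)$.
\end{proof}

\begin{proposition}\label{prop:peel}
There is a natural equivalence $\bigotimes_{J+1}(X,Y)\simeq(\bigotimes_JX)\otimes Y$, compatible with the unit maps. For every finite $I$, the functor $\bigotimes_I$ is multilinear and its unit map is an equivalence.
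\end{proposition}
\begin{proof}
Let us first show that $\bigotimes_1Y\simeq Y$. The map $0\to Y$ gives a cofibre sequence of sequences
\[C_1^n\simeq P_1^n(0)\to P_1^n(Y)\to Y_n\wedge C_1^n.\]
The transition maps on the left are $1\otimes\varepsilon\tau$. By Lemma~\ref{lem:topcell}(b), the endomorphism $d$ of $\bigoplus_nC_1^n$ which they induce satisfies $d^4=0$. So $1-d$ is invertible and its cofibre, the colimit of the left-hand sequence, is zero.

The map $S^1\times Y_n\to Y_{n+1}$ factors through $S^1\wedge Y_n$. The transition maps on the right are therefore given by the equivalences
\[C_1^n\simeq C_1^{n+1}\otimes\DD\xrightarrow{1\otimes q\tau}C_1^{n+1}\otimes\Sigma\Sph\]
followed by $\Sigma Y_n\to_\star Y_{n+1}$. By Lemma~\ref{lem:rec}, these equivalences identify the family $C_1^n$ with the family $\Sph^{-n}$. The right-hand sequence is thus that of Proposition~\ref{prop:formula}, and its colimit is $Y$. The resulting map $P_1^0(Y)=\Sip Y_0\to Y$ is the counit, so the unit map becomes the identity of $\Sph$.

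Next, the family $C_J^n\otimes C_1^n$ satisfies the recursion defining $C_{J+1}^n$, by Lemma~\ref{lem:topcell}(c). Since $\tau_{J+1}=\tau_J\otimes\tau$ and $\Sip$ is symmetric monoidal, the sequence $P_{J+1}(X,Y)$ is the levelwise tensor product of $P_J(X)$ and $P_1(Y)$. Lemma~\ref{lem:diagonal} gives the first claim.

Multilinearity follows by taking $J=I\setminus i$. That the unit map is an equivalence is a proposition, so we may assume $I=\Fin\,k$ and use induction on $k$. For $k=0$, the sequence $P_0$ is constant at $\Sph$.
\end{proof}

\subsection{Uniqueness and the Fubini law}

\begin{theorem}\label{thm:unordered}
Let $I$ be a finite type, in any context. Evaluation at $\Sph$ is an equivalence from the category of multilinear functors $\Sp^I\to\Sp$ to $\Sp$, with inverse $E\mapsto E\otimes\bigotimes_I$. In particular, the space of multilinear functors $G$ equipped with an equivalence $G(\Sph)\simeq\Sph$ is contractible.
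\end{theorem}
\begin{proof}
We show that $E\mapsto E\otimes\bigotimes_I$ is left adjoint to evaluation, and that evaluation is conservative. Since the unit of this adjunction is an equivalence by Proposition~\ref{prop:peel}, this suffices.

Let $G$ be multilinear. By adjunction and the Yoneda lemma,
\[\Nat(E\otimes P_I^n,G)\simeq\hom(E\otimes C_I^n,G(\Sph^{-n})).\]
The limit of these types is $\Nat(E\otimes\bigotimes_I,G)$, and the term $n=0$ is $\hom(E,G(\Sph))$. So it is enough to show that the maps in this tower are equivalences. They are given by tensoring with $\DD_I$ and then composing with
\[m:G(\Sph^{-n-1})\otimes\DD_I\xrightarrow{1\otimes\tau_I}G(\Sph^{-n-1})\otimes\Sip T^I\to G(\Sph^{-n}),\]
where the second map is adjoint to $t\mapsto G(u_n^I(t))$. As $-\otimes\DD_I$ is an equivalence, it remains to prove that $m$ is one.

Suppose first that $I=1$. Then $G\simeq E'\otimes-$ for some $E'$. Since $u_n$ is pointed, $m$ is obtained by tensoring $E'$ with $\hat u_n\circ(1\otimes q\tau)$, which is an equivalence by Lemma~\ref{lem:topcell}(a).

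In general, the claim is a proposition, so we may assume $I=\Fin\,k$. For $j\leq k$, let $X^j$ be the family which is $\Sph^{-n}$ in the first $j$ places and $\Sph^{-n-1}$ in the others. Define
\[m_j:G(X^0)\otimes\DD_{\Fin\,j}\to G(X^j)\]
in the same way as $m$, using $u_n$ in the first $j$ variables only. Then $m_0$ is the identity and $m_k=m$. By Lemma~\ref{lem:topcell}(c) and functoriality of $G$, the map $m_{j+1}$ is $m_j\otimes1_\DD$ followed by a map $G(X^j)\otimes\DD\to G(X^{j+1})$. The latter is the map $m$ of the left adjoint obtained from $G$ by fixing all variables but the $(j+1)$-st, so it is an equivalence. The functor $G$ is fixed throughout, so we may conclude by induction on $j:\N$ in the type theory.

Now let $\theta:G\to G'$ be a natural transformation of multilinear functors which is an equivalence at $\Sph$. Again we may assume $I=\Fin\,k$. We prove by induction on $j$ that $\theta$ is an equivalence at every family which is $\Sph$ outside the first $j$ places. The inductive step is Theorem~\ref{thm:universal}, applied in the $(j+1)$-st variable. The case $j=k$ shows that $\theta$ is an equivalence.
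\end{proof}

\begin{corollary}\label{cor:fubini}
There are closed terms
\[\textstyle\bigotimes:\prod_{I:\mathsf{FinSet}}(I\to\Spec)\to\Spec\]
and, for $I:\mathsf{FinSet}$, $J:I\to\mathsf{FinSet}$ and $X:(\sum_iJ_i)\to\Spec$,
\[\bigotimes_{(i,j):\sum_iJ_i}X_{i,j}\;\simeq\;\bigotimes_{i:I}\bigotimes_{j:J_i}X_{i,j},\]
naturally in $X$. For a numeral $k$, the product over $\Fin\,k$ is $X_1\otimes\dots\otimes X_k$. The space of natural, unit-preserving equivalences between any two iterated products of the same family is contractible. Thus the Fubini equivalences satisfy all coherence laws, each by a term which is uniform in the finite types involved.
\end{corollary}
\begin{proof}
An iterated product is multilinear, being a composite of left adjoints in each variable, and it preserves $\Sph$. It is therefore a point of the contractible space of Theorem~\ref{thm:unordered}, formed in the context listing the finite types. The equivalences in question are the paths in this space. We extract terms as in Corollary~\ref{cor:wild}. The statement about numerals is Proposition~\ref{prop:peel}.
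\end{proof}

For example, the type $B\Sigma_k$ of $k$-element types is equivalent to a small type \citep{Rij17}. We may therefore define the \emph{extended powers} $D_kX:=\bigoplus_{I:B\Sigma_k}\bigotimes_IX$ of a spectrum as a function of $k:\N$.

\section{A stable version of the heuristic}\label{sec:heuristic}

Theorem~\ref{thm:universal} lets us compare natural transformations by evaluating at $\Sph$, but it assumes that they are fully coherent. A family of maps written down in the type theory usually comes with naturality squares and nothing more. Let us show that this is enough. The point is that a dependent function on $\Spec$ is automatically coherent with respect to \emph{equivalences}, and that a loop of maps $f$ can be traded for the loop of equivalences $1+f$.

Let $W:=\bigoplus_n\Sph^{-n}$. It has inclusions $\inc_n$ and, as $\N$ has decidable equality, projections $\pr_n$ with $\pr_n\circ\inc_n=1$. Let $M$ be the small type generated by a point $b_0$ and one loop at $b_0$ for each automorphism of $W$. By univalence, there is a family of spectra $W_b$ over $b:M$ with $W_{b_0}=W$, in which each generating loop acts by its automorphism. Define a functor $Q:\Sp\to\Sp$ by
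\[Q(X):=\bigoplus_{b:M}\hom(W_b,X)\wedge W_b,\]
and let $c:Q\to\Id$ be evaluation.

\begin{lemma}\label{lem:section}
There is a natural transformation $\sigma:\Id\to Q$ with $c\circ\sigma=1$.
\end{lemma}
\begin{proof}
For $\alpha:A\to_\star\hom(W,X)$ and $v:K\to W$, let $\langle\alpha,v\rangle:A\wedge K\to Q(X)$ be $\alpha\wedge v$ followed by the inclusion at $b_0$. This is additive in $v$. When $A$ is a suspension it is also additive in $\alpha$, since addition of maps of spectra then agrees with the sum defined by the pinch map.

Suppose that $A=S^1$ and let $f:S^1\to_\star\hom(W,W)$. Write $\alpha f:S^1\wedge S^1\to_\star\hom(W,X)$ for the map $(r,t)\mapsto\alpha(r)\circ f(t)$, and $fv:S^1\wedge K\to W$ for the adjoint of $t\mapsto f(t)\circ v$. We claim that
\begin{equation}\label{eq:balanced}
\langle\alpha f,v\rangle=\langle\alpha,fv\rangle.
\end{equation}
Since $S^1$ is connected, each $g(t):=1+f(t)$ is an automorphism of $W$. Transport along the corresponding loops of $M$ gives $\langle\alpha g,v\rangle=\langle\alpha,gv\rangle$ as maps $S^1\wedge S^1_+\wedge K\to Q(X)$. Composition is bilinear, so
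\[\alpha g=\alpha\circ(1\wedge\varepsilon)+\alpha f\circ(1\wedge q),\qquad gv=v\circ(\varepsilon\wedge1)+fv\circ(q\wedge1).\]
The domain $S^1\wedge S^1_+$ of $\alpha g$ is a suspension, so we may expand both sides. The terms involving $\varepsilon$ cancel. What is left is~\eqref{eq:balanced} precomposed with $1\wedge q\wedge1$, and $q$ has a section in spectra. This proves the claim.

Now $Q(0)\simeq0$. By~\eqref{eq:functors} and the Yoneda lemma, a natural transformation $\Id\to Q$ is therefore the same as a family of maps $a_n:\Sph^{-n}\to Q(\Sph^{-n})$ together with identifications of the pointed loops
\[r\mapsto a_n\circ u_n(r)\qquad\text{and}\qquad r\mapsto Q(u_n(r))\circ a_{n+1}.\]
Put $\alpha_n(r):=u_n(r)\circ\pr_{n+1}$ and $a_n:=\langle\alpha_n,\inc_{n+1}\rangle\circ\hat u_n^{-1}$. Regard the two loops as maps $S^1\wedge\Sph^{-n-1}\to Q(\Sph^{-n})$ and precompose them with the equivalence $1\wedge\hat u_{n+1}$. If we set
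\[f(t):=\inc_{n+1}\circ u_{n+1}(t)\circ\pr_{n+2},\]
the first becomes $\langle\alpha_n,f\,\inc_{n+2}\rangle$. Since $u_n(r)\circ\alpha_{n+1}(t)=\alpha_n(r)\circ f(t)$, the second becomes $\langle\alpha_nf,\inc_{n+2}\rangle$. They are equal by~\eqref{eq:balanced}. The argument takes place in context $n:\N$, so it provides the whole family of identifications, and hence $\sigma$. Finally, the component of $c\circ\sigma$ at $\Sph$ is $c\circ a_0=1$, so $c\circ\sigma=1$ by Theorem~\ref{thm:universal}.
\end{proof}

\begin{theorem}\label{thm:rigid}
The following is a theorem of HoTT. Let $E,E':\Spec$ and let
\[\theta:\prod_{X:\Spec}\hom(E\otimes X,E'\otimes X).\]
Suppose that $\theta_Y\circ(1\otimes f)=(1\otimes f)\circ\theta_X$ for all $X$, $Y$ and $f:\hom(X,Y)$. Then $\theta_X=\theta_\Sph\otimes1_X$ for all $X$, where we regard $\theta_\Sph$ as a map $E\to E'$.
\end{theorem}
\begin{proof}
We work in the context of the given data. The maps $\theta_{W_b}$ form a single morphism in context $b:M$. Applying it in each summand defines a fully coherent natural transformation $\tilde\theta:E\otimes Q\to E'\otimes Q$. We claim that
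\[\theta_X\circ(1\otimes c_X)=(1\otimes c_X)\circ\tilde\theta_X.\]
By adjunction, the two sides are families over $b:M$ of pointed maps
\[\hom(W_b,X)\to_\star\hom(E\otimes W_b,E'\otimes X),\]
namely $\varphi\mapsto\theta_X\circ(1\otimes\varphi)$ and $\varphi\mapsto(1\otimes\varphi)\circ\theta_{W_b}$. The hypothesis identifies their underlying functions. Their codomain is a loop type, by stability, so Lemma~\ref{lem:cavallo} proves the claim.

Precomposing with $1\otimes\sigma_X$, we see that $\theta_X$ is the component at $X$ of the fully coherent natural transformation $(1\otimes c)\circ\tilde\theta\circ(1\otimes\sigma)$. By Theorem~\ref{thm:universal}, this transformation is $k\otimes-$ for some $k:E\to E'$. Substituting $\Sph$ for $X$ gives $k=\theta_\Sph$. The resulting identification is a term by Theorem~\ref{thm:dictionary}(b).
\end{proof}

\begin{corollary}\label{cor:heuristic}
Consider two families of maps between iterated smash products of spectra $X_1,\dots,X_k$, where each variable occurs once in the domain and once in the codomain. Suppose that both have commuting naturality squares in each variable. If they agree at $(\Sph,\dots,\Sph)$, they are equal.
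\end{corollary}
\begin{proof}
Using the symmetric monoidal structure, we may take both domain and codomain to be $X_1\otimes\dots\otimes X_k$. Now apply Theorem~\ref{thm:rigid} to one variable at a time, keeping the others in the context.
\end{proof}

In particular, suppose that an associator for $\otimes$ has been written down by hand. If it is natural and agrees with the canonical one at three copies of $\Sph$, then it equals ours, and so it satisfies the pentagon identity.

\section{Conclusions and future work}

We have shown that the smash product of spectra is definable in HoTT, that it is fully coherent and essentially unique, and that it extends to families indexed by arbitrary finite types. We have also shown that identities between natural maps of smash products can be checked at the sphere spectrum. Ring spectra and their modules in the homotopy category, dualisable spectra and extended powers can thus be defined without changing the type theory.

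Two limitations should be kept in mind. First, the contractibility statements of Theorems~\ref{thm:main} and~\ref{thm:unordered} belong to the metatheory. They give a term for every coherence law, but we do not define a type of fully coherent symmetric monoidal structures. Secondly, although Proposition~\ref{prop:formula} and Definition~\ref{def:unordered} describe the products explicitly, we have not written out the terms witnessing their laws. A direct proof of Theorem~\ref{thm:rigid} in a proof assistant seems a good route to a formalisation, since it would reduce the pentagon and the hexagon to computations at $\Sph$.

It would also be interesting to replace $S^1$ by other compact pointed types, as one does in motivic and equivariant homotopy theory. The functors $\bigotimes_I$ play the role of the norms of \citet{BH21} along finite coverings, and it is natural to ask how much of the theory of power operations can be built on them.

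\end{document}
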